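\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Harnack inequalities in Riemannian manifolds]{Concavity and Harnack Inequalities for Curvature Flows in Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E10, 58J35, 35B50}

\begin{abstract}
We extend Hamilton's differential Harnack inequality for mean curvature flow, with no error terms, to sufficiently convex hypersurfaces of an arbitrary Riemannian manifold. In an Einstein manifold, the convexity required is exactly that of Huisken's 1986 convergence theorem, and in hyperbolic space the constant in this condition is optimal. To our knowledge, the inequality was previously available only in locally symmetric Einstein manifolds of nonnegative curvature. We also extend the Harnack inequalities of Chow and Andrews to Riemannian manifolds, for all powers $\alpha\ge1$ of an inverse-concave speed. This includes the Gauss curvature flow.

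\bigskip
\noindent\textbf{Keywords.} Harnack inequality, mean curvature flow, concavity, barrier functions
\end{abstract}

\maketitle

\section{Introduction}

Given a Riemannian manifold $(N^{n+1},g)$ and a closed connected manifold $M^n$, consider a smooth family of immersions $X:M\times[0,T)\to N$ which solves
\begin{equation}\label{flow}
\partial_tX=-F\nu .
\end{equation}
Here $\nu$ is a unit normal of $M_t=X(M,t)$, and the speed $F$ is a function of the second fundamental form $A(V,W)=\la\nabla_V\nu,W\ra$. We write $\kappa_1,\dots,\kappa_n$ for the principal curvatures and $H$ for their sum. The choice $F=H$ is mean curvature flow. For convex solutions in $\mathbb R^{n+1}$, Hamilton \cite{Ham} proved that
\begin{equation}\label{hamilton}
\partial_tH+2\la\nabla H,V\ra+A(V,V)+\frac{H}{2t}\ \ge\ 0\qquad\text{for all } V\in TM_t .
\end{equation}
This is a basic tool in the analysis of singularities (see, e.g., \cite{HS}).

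The convergence theory of convex hypersurfaces was carried over to Riemannian manifolds by Huisken \cite{Hui}, but \eqref{hamilton} has been established only in very special ambient spaces (see Subsection \ref{history}). In this paper we adapt the barrier method which Khan, Nguyen, Tuerkoen and Wei \cite{KNTW} developed for the log-concavity of eigenfunctions. This gives a general criterion for Harnack inequalities, Theorem \ref{barrier theorem}, from which we obtain the following. Throughout, the norm of a tensor is the supremum of its absolute value on unit vectors.

\begin{theorem}\label{main}
Let $n\ge2$, and suppose that $N^{n+1}$ satisfies
\[
\sec\ge-K,\qquad |\nabla R|\le L,\qquad |\Ric-\rho g|\le E
\]
for constants $K,L,E\ge0$ and $\rho\in\mathbb R$. Set
\[
\Lambda(H)=\frac{nK+2E}{H}+\frac{n^2L}{H^2}.
\]
Let $M_t$ be a mean curvature flow whose initial hypersurface satisfies $H>0$ and
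\begin{equation}\label{convexity}
A>\Lambda(H)\,g .
\end{equation}
Then for all $t\in(0,T)$ and $V\in TM_t$,
\begin{equation}\label{main inequality}
\partial_tH+2\la\nabla H,V\ra+A(V,V)+\frac{H}{2t}\ \ge\ \rho H+\Lambda(H)\left(H^2+|V|^2\right)\ \ge\ 0 .
\end{equation}
\end{theorem}

When $N$ is Einstein we may take $E=0$. Then \eqref{convexity} reads $HA>(nK+n^2L/H)g$, which is the condition under which Huisken proved that $M_t$ shrinks to a round point. In $\mathbb H^{n+1}$ it reads $HA>ng$. Example \ref{sharp} shows that \eqref{hamilton} can fail if $n$ is replaced here by any smaller number.

We record two consequences. The first compares the curvature at different points and times, with the same constants as in Euclidean space.

\begin{cor}\label{integrated}
Under the hypotheses of Theorem \ref{main}, for $0<t_1<t_2<T$ and $x_1,x_2\in M$,
\[
H(x_2,t_2)\ge\sqrt{\frac{t_1}{t_2}}\,\exp\left(-\frac{d_{t_1}(x_1,x_2)^2}{4(t_2-t_1)}\right)H(x_1,t_1),
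\]
where $d_{t_1}$ is the intrinsic distance of $M_{t_1}$.
\end{cor}

The second is a concavity property of the arrival time. It yields a curvature estimate which involves neither the pinching ratio nor an upper bound for the curvature of $M_0$.

\begin{cor}\label{arrival}
Suppose in addition that $M_0$ bounds a domain $\Omega$, and that the $M_t$, $0<t<T$, foliate $\Omega\setminus\{o\}$ and shrink to the point $o$. Define $u=t$ on $M_t$. Then $\Hess\sqrt u\le0$ on $\Omega\setminus\{o\}$. If every point of $\Omega$ is joined to $o$ by a geodesic in $\Omega$ of length at most $d$, then
\[
H\le\frac{d}{2\sqrt t\,(\sqrt T-\sqrt t)}\quad\text{on }M_t .
\]
\end{cor}

The method also applies to fully nonlinear flows. By a \emph{speed function} we mean a smooth, positive, $O(n)$-invariant function $f$ on an open cone of symmetric matrices which is homogeneous of degree one and has positive definite derivative. It is \emph{inverse-concave} if it is defined on the positive definite matrices and $A\mapsto 1/f(A^{-1})$ is concave. Examples are $H/n$, $(\det A)^{1/n}$ and the harmonic mean of the $\kappa_i$.

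\begin{theorem}\label{nonlinear}
Let $f$ be an inverse-concave speed function with $f(I)=1$, and let $F=f(A)^\alpha$ with $\alpha\ge1$. Suppose that $N^{n+1}$ satisfies $|R|\le\Lambda^2$ and $|\nabla R|\le\Lambda^3$ for a constant $\Lambda>0$. If $M_t$ is a strictly convex solution of \eqref{flow} with $A>\Lambda g$ and $f(A)>11\Lambda$ on $M_0$, then for all $t\in(0,T)$ and $V\in TM_t$,
\[
\partial_tF+2\la\nabla F,V\ra+A(V,V)+\frac{\alpha}{1+\alpha}\,\frac Ft\ \ge\ \Lambda\left(F^2+|V|^2\right).
\]
\end{theorem}

Both conditions on $M_0$ hold if its principal curvatures exceed $11\Lambda$. This threshold does not depend on $n$, $f$ or $\alpha$.

\subsection{A short history of Harnack inequalities for hypersurfaces}\label{history}

Differential Harnack inequalities on manifolds go back to Li and Yau \cite{LY}. For convex hypersurfaces of $\mathbb R^{n+1}$ they were proved by Hamilton \cite{Ham} for mean curvature flow, by Chow \cite{Chow} for powers of the Gauss curvature, and by Andrews \cite{And94} for a large class of speeds. Chow and Chu \cite{CC} interpreted the Harnack expression as a tensor on space-time. Bourni and Langford \cite{BL} derived these inequalities from the power concavity of the arrival time, and we adopt their point of view.

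Much less is known in curved spaces. Bryan and Ivaki \cite{BI} treated mean curvature flow in the sphere. Bryan, Ivaki and Scheuer \cite{BIS18} treated the speeds $f^\alpha$ in the sphere, for convex $f$ and $0<\alpha\le1$. The closest earlier work is their paper \cite{BIS20}, which proves the Harnack inequality for mean curvature flow, including the term $\rho H$, in locally symmetric Einstein manifolds of nonnegative sectional curvature. This is the case $K=L=E=0$ of Theorem \ref{main}. In hyperbolic space they obtained ``pseudo-Harnack'' inequalities for expanding flows by duality. Theorem \ref{main} removes all three of their assumptions on $N$.

Similar restrictions on the curvature arise for the first Dirichlet eigenfunction $u_1$ of a convex domain. The idea of \cite{KNTW} is to replace log-concavity by an inequality $\Hess\log u_1+b\,g\le0$, and to choose the function $b$ so that it disposes of the unfavorable curvature terms in a one-point maximum principle. Wei and Xiao \cite{WX} later used the gradient-dependent barrier $b=|\nabla\log u_1|$ in hyperbolic space. We apply this strategy to the arrival time, with the flow itself in the role of the deformation of the domain. Our barriers also depend on the gradient, and the form of $\Lambda(H)$ is taken from \cite{Hui}. We also use the freedom in extending a null vector of a tensor, as in \cite{And07}.

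\subsection{Overview of the paper}

Section \ref{barrier section} reduces the Harnack inequality to an algebraic inequality for the barrier, and illustrates this in symmetric spaces. In Section \ref{variable section} we prove Theorem \ref{main} and its corollaries, and give the example in hyperbolic space. Section \ref{nonlinear section} contains the proof of Theorem \ref{nonlinear} and two questions.

\section{Harnack inequalities via barriers}\label{barrier section}

We use the conventions $R(X,Y)=\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{[X,Y]}$ and $R_XY=R(Y,X)X$. In this section $f$ is any speed function, $F=f(A)^\alpha$ with $\alpha>0$, and $\beta=1/\alpha$.

Since $F>0$, the map $X:M\times(0,T)\to N$ is a local diffeomorphism. We give $M\times(0,T)$ the pulled-back metric, again denoted $g$. All covariant derivatives and curvatures below refer to this $(n+1)$-dimensional metric. Note that $\partial_t=-F\nu$ and $\nabla t=-\nu/F$.

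Fix a smooth function $y(t)$ on $(0,T)$ with $y\to+\infty$ as $t\to0$. Choose functions $\varphi(t)>0$ and $w(t)$ with
\[
\dot\varphi=-y\varphi,\qquad \dot w=-\varphi ,
\]
and regard them as functions on $M\times(0,T)$. Put $q=|\nabla w|=\varphi/F$ and $B=\Hess w$. Since $\nabla w=q\nu$, the restriction of $B$ to $TM_t$ is $qA$, and $B(\cdot,\nu)=dq$. By homogeneity of $f$,
\begin{equation}\label{level equation}
f\big(B|_{TM_t}\big)=\varphi^\beta q^{1-\beta}=:G .
\end{equation}
Moreover, for $V\in TM_t$ we have $B(\partial_t+V,\partial_t+V)=qA(V,V)-2F\,V(q)-F\,\partial_tq$, so that
\begin{equation}\label{dictionary}
B(\partial_t+V,\partial_t+V)=q\big(\partial_tF+2\la\nabla F,V\ra+A(V,V)+yF\big).
\end{equation}
Thus a Harnack inequality is a convexity estimate for $w$.

Let $\Lambda=\Lambda(F)$ be a smooth function of the speed. We take the barrier $b=q\Lambda(F)$ and set
\[
Q=B-b\,g,\qquad \Lambda_1=-F\frac{d\Lambda}{dF},\qquad \Lambda_2=F^2\frac{d^2\Lambda}{dF^2}.
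\]
A unit vector $e$ at a point of $M\times(0,T)$ is called a \emph{contact vector} if $Q\ge0$ at all points whose time is at most that of $e$, and $Q(e,\cdot)=0$. Given such a vector, let $e_1,\dots,e_n$ be an orthonormal basis of principal directions of $M_t$ at that point. In this basis the derivative of $f$ at $A$ is diagonal, with entries $f_i>0$. We have $\sum_if_i\kappa_i=f$ and $\kappa_i\ge\Lambda$. Write $e=\tau+c\nu$ with $\tau=\sum_i\tau_ie_i$, and define
\begin{gather*}
m_i=-e_i(\log F),\qquad s=\Big(\frac{\beta y}{F}+(1-\beta)\Lambda\Big)c,\qquad r_{ij}=\la R(e_i,e)\nu,e_j\ra,\\
\varepsilon_i=\la(\nabla_{e_i}R)(e_i,e)\nu,e\ra+\la(\nabla_eR)(e_i,e)\nu,e_i\ra,\\
P_i=2(\kappa_i-\Lambda)\Big(\Lambda(\Lambda-2\Lambda_1)\tau_i^2-\la R_ee_i,e_i\ra\Big)-(\Lambda+\Lambda_1)\Big(\kappa_i^2+\la R_\nu e_i,e_i\ra\Big)-\Lambda_2m_i^2+\varepsilon_i .
\end{gather*}

\begin{theorem}\label{barrier theorem}
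Assume that $A>\Lambda(F)g$ on $M_0$. Suppose that for every contact vector $e$, and every symmetric matrix $S$ with $\sum_if_iS_{ii}=fs$, there is an $n\times n$ matrix $\Gamma$ such that
\begin{multline}\label{barrier inequality}
f\Big[s^2-\beta(\dot y+y^2)\frac{c^2}{F^2}+(1-\beta)\Big(\la R_e\nu,\nu\ra+\Lambda^2(|\tau|^2-c^2)\Big)\Big]-D^2f(S,S)\\
+\sum_{i,j}f_i\Big[4\Gamma_{ij}\big(S_{ij}+r_{ij}-\Lambda_1m_i\tau_j\big)+2(\kappa_j-\Lambda)\Gamma_{ij}^2\Big]+\sum_if_iP_i<0 .
\end{multline}
Then $Q>0$ on $M\times(0,T)$. In particular, for all $V\in TM_t$,
\begin{equation}\label{general harnack}
\partial_tF+2\la\nabla F,V\ra+A(V,V)+yF>\Lambda(F)\big(F^2+|V|^2\big).
\end{equation}
\end{theorem}

The proof uses two commutation formulas. The Ricci identity gives
\begin{equation}\label{third}
(\nabla_XB)(Y,U)-(\nabla_YB)(X,U)=\la R(X,Y)\nabla w,U\ra .
\end{equation}
Differentiating \eqref{third}, interchanging the two outer derivatives, and differentiating \eqref{third} once more, we get
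\begin{multline}\label{fourth}
(\nabla^2_{X,X}B)(Y,Y)-(\nabla^2_{Y,Y}B)(X,X)=2B(R_XY,Y)-2B(R_YX,X)\\
+\la(\nabla_XR)(X,Y)\nabla w,Y\ra+\la(\nabla_YR)(X,Y)\nabla w,X\ra .
\end{multline}

\begin{proof}
For small $t$, the tangential block $A-\Lambda g$ of $Q/q$ is uniformly positive and the mixed entries are bounded. By \eqref{dictionary}, the normal entry is $(\partial_tF+yF)/F^2-\Lambda$, which tends to $+\infty$ uniformly as $t\to0$. Hence $Q>0$ for small $t>0$.

Suppose the conclusion fails. Since $M$ is compact, there is then a contact vector $e$ at some point $(x_0,t_0)$. Multiplying $\varphi$ and $w$ by a positive constant, we may assume that $q=1$ there. All formulas below are evaluated at this point, and we abbreviate $\nabla_i=\nabla_{e_i}$. Viewing $B$ as an endomorphism, we have
\begin{equation}\label{pointwise}
Be=\Lambda e,\qquad Be_i=\kappa_ie_i+m_i\nu,\qquad cm_i=-(\kappa_i-\Lambda)\tau_i,\qquad e_i(b)=(\Lambda+\Lambda_1)m_i .
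\end{equation}
The third identity is $Q(e,e_i)=0$.

\medskip
\emph{Step 1: The maximum principle.} Let $\Gamma$ be any matrix. Extend $e$ to a local vector field $W$ with
\[
\nabla_iW=-\Lambda\tau_i\,\nu+\sum_j\Gamma_{ij}e_j ,
\]
and let $Z=Q(W,W)$. This function is nonnegative for $t\le t_0$ and vanishes at $(x_0,t_0)$. Since $Q(e,\cdot)=0$, we obtain
\begin{equation}\label{first order}
(\nabla_iQ)(e,e)=0,\qquad (\nabla_\nu Q)(e,e)=\nu(Z)=-\partial_tZ/F\ge0 .
\end{equation}
Let $\mathcal L=\sum_if_i\nabla^2_{i,i}$. The quantity $\nabla^2_{i,i}Z-\kappa_i\nu(Z)$ is a diagonal entry of the intrinsic Hessian of $Z$ on $M_{t_0}$, so it is nonnegative. Therefore
\begin{equation}\label{max principle}
\mathcal LZ-(1-\beta)f\,\nu(Z)\ \ge\ \beta f\,\nu(Z)\ \ge\ 0 .
\end{equation}
We will show that the left side of \eqref{max principle} equals the left side of \eqref{barrier inequality}, for an admissible matrix $S$ which does not depend on $\Gamma$. This is the desired contradiction.

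\medskip
\emph{Step 2: Differentiating along $e$.} Let primes denote covariant derivatives along the geodesic with initial velocity $e$. From $(q\nu)'=Be=\Lambda e$ we get
\[
q'=\Lambda c,\qquad\nu'=\Lambda\tau .
\]
By \eqref{third}, for any vector $Y$,
\[
\la(q\nu)'',Y\ra=(\nabla_eB)(Y,e)=(\nabla_YQ)(e,e)+Y(b)+\la R_e\nu,Y\ra .
\]
Take $Y=e_i$ and $Y=\nu$. Using \eqref{pointwise}, \eqref{first order} and $\la\nu'',\nu\ra=-|\nu'|^2$, we find
\begin{align}
\la\nu'',e_i\ra&=(\Lambda+\Lambda_1)m_i+\la R_e\nu,e_i\ra-2\Lambda^2c\tau_i,\label{nu second}\\
q''&=\nu(Z)+\nu(b)+\la R_e\nu,\nu\ra+\Lambda^2|\tau|^2 .\label{q second}
\end{align}
As a function of $w$, $\log\varphi$ has first derivative $y/\varphi$ and second derivative $-(\dot y+y^2)/\varphi^2$. At our point $w'=c$, $w''=\Lambda$, $\varphi=F$ and $G=f$. With \eqref{q second}, this gives $G'=fs$ and
\begin{multline}\label{G second}
G''=f\Big[s^2-\beta(\dot y+y^2)\frac{c^2}{F^2}+(1-\beta)\Big(\la R_e\nu,\nu\ra+\Lambda^2(|\tau|^2-c^2)\Big)\Big]\\
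+(1-\beta)f\,\nu(Z)+f\Big[\frac{\beta\Lambda y}{F}+(1-\beta)\nu(b)\Big].
\end{multline}

Extend the $e_i$ along the geodesic by solving $e_i'=-\la e_i,\nu'\ra\nu$. They remain orthonormal and orthogonal to $\nu$, and at our point
\[
e_i'=-\Lambda\tau_i\nu,\qquad e_i''=-\la\nu'',e_i\ra\nu-\Lambda^2\tau_i\,\tau .
\]
Let $B_{ij}=B(e_i,e_j)$ along the geodesic, and define the symmetric matrix
\begin{equation}\label{S}
S_{ij}=B_{ij}'=(\nabla_eB)(e_i,e_j)-\Lambda(\tau_im_j+\tau_jm_i).
\end{equation}
Differentiating \eqref{level equation} gives
\begin{equation}\label{differentiated}
\sum_if_iS_{ii}=fs,\qquad\sum_if_iB_{ii}''=G''-D^2f(S,S).
\end{equation}
In particular $S$ is admissible. By the product rule,
\[
B_{ii}''=(\nabla^2_{e,e}B)(e_i,e_i)-4\Lambda\tau_i(\nabla_eB)(e_i,\nu)-2m_i\la\nu'',e_i\ra+2\Lambda^2\tau_i^2\big(B(\nu,\nu)-\kappa_i\big).
\]
By \eqref{third} and \eqref{pointwise},
\[
(\nabla_eB)(e_i,\nu)=(\nabla_iB)(e,\nu)=(\nabla_iQ)(e,\nu)-(\Lambda+\Lambda_1)(\kappa_i-\Lambda)\tau_i .
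\]
Set $J_i=-4\Lambda\tau_i(\nabla_iQ)(e,\nu)+2\Lambda^2\tau_i^2Q(\nu,\nu)$. Substituting the last identity and \eqref{nu second}, and eliminating $cm_i$ with \eqref{pointwise}, we obtain
\[
B_{ii}''=(\nabla^2_{e,e}B)(e_i,e_i)+J_i-2(\Lambda+\Lambda_1)m_i^2-2m_i\la R_e\nu,e_i\ra-2\Lambda(\Lambda-2\Lambda_1)(\kappa_i-\Lambda)\tau_i^2 .
\]
On the other hand, \eqref{fourth} and \eqref{pointwise} give
\[
(\nabla^2_{i,i}B)(e,e)=(\nabla^2_{e,e}B)(e_i,e_i)-2(\kappa_i-\Lambda)\la R_ee_i,e_i\ra-2m_i\la R_e\nu,e_i\ra+\varepsilon_i .
\]
When we subtract, the terms $m_i\la R_e\nu,e_i\ra$ cancel, and we are left with
\begin{equation}\label{hessian B}
(\nabla^2_{i,i}B)(e,e)=B_{ii}''-J_i+2(\Lambda+\Lambda_1)m_i^2+2(\kappa_i-\Lambda)\Big(\Lambda(\Lambda-2\Lambda_1)\tau_i^2-\la R_ee_i,e_i\ra\Big)+\varepsilon_i .
\end{equation}

\medskip
\emph{Step 3: The barrier.} We have $\nabla_\nu\nu=\sum_im_ie_i$. Differentiating \eqref{level equation} in the direction $\nu$, with a moving frame as above, therefore gives
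\[
\sum_if_i\big((\nabla_\nu B)(e_i,e_i)-2m_i^2\big)=\nu(G)=f\Big[\frac{\beta y}{F}+(1-\beta)\nu(q)\Big].
\]
From $dq=B(\cdot,\nu)$ and \eqref{third},
\[
\nabla^2_{i,i}q=(\nabla_iB)(e_i,\nu)+\kappa_i^2=(\nabla_\nu B)(e_i,e_i)+\la R_\nu e_i,e_i\ra+\kappa_i^2 .
\]
Now regard $b=q\Lambda(\varphi/q)$ as a function of $q$ and $w$. At our point,
\[
b_q=\Lambda+\Lambda_1,\qquad b_{qq}=\Lambda_2,\qquad b_w=-\Lambda_1y/F .
\]
Since $e_i(w)=0$ and $\mathcal Lw=f$, we have $\mathcal Lb=b_q\mathcal Lq+b_wf+b_{qq}\sum_if_im_i^2$. Using $\nu(b)=b_q\nu(q)+b_w$, this becomes
\begin{equation}\label{Lb}
\mathcal Lb=f\Big[\frac{\beta\Lambda y}{F}+(1-\beta)\nu(b)\Big]+\sum_if_i\Big[(\Lambda+\Lambda_1)\big(2m_i^2+\kappa_i^2+\la R_\nu e_i,e_i\ra\big)+\Lambda_2m_i^2\Big].
\end{equation}

\medskip
\emph{Step 4: The terms from the extension $W$.} Because $Q(e,\cdot)=0$, second derivatives of $W$ do not contribute, and
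\[
\nabla^2_{i,i}Z=(\nabla^2_{i,i}B)(e,e)-\nabla^2_{i,i}b+4(\nabla_iQ)(e,\nabla_iW)+2Q(\nabla_iW,\nabla_iW).
\]
The last two terms add up to
\[
J_i+\sum_j\Big[4\Gamma_{ij}\big((\nabla_iQ)(e,e_j)-\Lambda\tau_im_j\big)+2(\kappa_j-\Lambda)\Gamma_{ij}^2\Big].
\]
By \eqref{third}, \eqref{pointwise} and \eqref{S},
\[
(\nabla_iQ)(e,e_j)-\Lambda\tau_im_j=S_{ij}+r_{ij}-\Lambda_1m_i\tau_j .
\]
Multiply by $f_i$, sum over $i$, and insert \eqref{hessian B}, \eqref{differentiated}, \eqref{G second} and \eqref{Lb}. The terms $J_i$ cancel, as do the terms $2(\Lambda+\Lambda_1)m_i^2$. The last bracket of \eqref{G second} cancels the first bracket of \eqref{Lb}. What remains says that $\mathcal LZ-(1-\beta)f\,\nu(Z)$ is the left side of \eqref{barrier inequality}. Choosing $\Gamma$ as in the hypothesis contradicts \eqref{max principle}.

Thus $Q>0$, and \eqref{general harnack} follows from \eqref{dictionary}.
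\end{proof}

\subsection{The criterion for mean curvature flow}

Let $f=F=H$, so that $\beta=1$, $f_i=1$ and $D^2f=0$. Positivity of $H$ is preserved by the flow, since $(\partial_t-\Delta_{M_t})H=(|A|^2+\Ric(\nu,\nu))H$. For a constant $\rho$, take
\[
y=\frac1{2t}-\rho,\qquad\Gamma_{ij}=\lambda\delta_{ij},\qquad\lambda=-\frac{c}{2tH}.
\]
The first line of \eqref{barrier inequality} is then $-\dot yc^2/H=2H\lambda^2$. Also
\[
\sum_i(S_{ii}+r_{ii})=yc+\Ric(e,\nu)=-H\lambda+(\Ric-\rho g)(e,\nu).
\]
All multiples of $H\lambda^2$ cancel. Writing $m=\sum_im_ie_i$, condition \eqref{barrier inequality} reduces to
\begin{equation}\label{mcf barrier}
4\lambda\,(\Ric-\rho g)(e,\nu)-4\lambda\Lambda_1\la m,\tau\ra-2n\Lambda\lambda^2+\sum_iP_i<0 .
\end{equation}

This inequality explains the hypotheses of \cite{BIS20}. Without a barrier, its left side is
\[
4\lambda\,(\Ric-\rho g)(e,\nu)-2\sum_i\kappa_i\la R_ee_i,e_i\ra+\sum_i\varepsilon_i .
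\]
The three terms are nonpositive when $N$ is, respectively, Einstein, nonnegatively curved and locally symmetric. The first is the most troublesome in general, because $\lambda$ is unbounded as $t\to0$. A positive barrier supplies the term $-2n\Lambda\lambda^2$, which absorbs it without changing the coefficient $1/(2t)$.

\subsection{Application to symmetric spaces}\label{symmetric}

A constant $\Lambda$ already gives a result in negative curvature.

\begin{proposition}\label{horoconvex}
Let $N$ be locally symmetric, with $\Ric=\rho g$ and $\sec\ge-1$. If $A>g$ on $M_0$, then the mean curvature flow satisfies
\[
\partial_tH+2\la\nabla H,V\ra+(A-g)(V,V)+\frac{H}{2t}\ge H(H+\rho).
\]
\end{proposition}

\begin{proof}
Choose a constant $\Lambda>1$ with $A>\Lambda g$ on $M_0$. Then $\Lambda_1=\Lambda_2=\varepsilon_i=0$ and $\la R_ee_i,e_i\ra\ge-\Lambda^2(1-\tau_i^2)$. Hence
\[
P_i\le2\Lambda^2(\kappa_i-\Lambda)-\Lambda(\kappa_i^2-1)=-\Lambda(\kappa_i-\Lambda)^2-\Lambda(\Lambda^2-1)<0 .
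\]
So \eqref{mcf barrier} holds, and Theorem \ref{barrier theorem} applies.
\end{proof}

In $\mathbb H^{n+1}$ this covers all strictly horoconvex hypersurfaces, and the right side is $H(H-n)$. On the eternal solution formed by horospheres, both Proposition \ref{horoconvex} and the first inequality in \eqref{main inequality} become equalities once the term $H/(2t)$ is dropped.

\section{Manifolds with variable curvature}\label{variable section}

To reach the weaker convexity condition \eqref{convexity}, we let $\Lambda$ decay as $H$ grows.

\begin{proof}[Proof of Theorem \ref{main}]
By compactness, we can choose $a>nK+2E$ such that $A>\Lambda(H)g$ still holds on $M_0$ for the larger function
\[
\Lambda=\frac aH+\frac{\ell}{H^2},\qquad \ell=n^2L .
\]
We verify \eqref{mcf barrier} for this $\Lambda$. We have
\[
\Lambda_1=\frac aH+\frac{2\ell}{H^2},\qquad\Lambda_2=\frac{2a}H+\frac{6\ell}{H^2},\qquad\Lambda\le\Lambda_1,\qquad\Lambda_1^2\le\tfrac23\Lambda\Lambda_2 .
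\]

First consider the terms of \eqref{mcf barrier} which contain $\lambda$ or $m$. Completing the square in $m$,
\[
-4\lambda\Lambda_1\la m,\tau\ra-\Lambda_2|m|^2\le\frac{4\Lambda_1^2}{\Lambda_2}\lambda^2\le\frac83\Lambda\lambda^2 .
\]
Since $2n-\frac83\ge\frac{2n}3$ for $n\ge2$, the sum of all these terms is at most
\begin{equation}\label{gradient terms}
4E|\lambda|-\frac{2n}{3}\Lambda\lambda^2\le\frac{6E^2}{n\Lambda}\le\frac{6E^2}{na}H .
\end{equation}

For the remaining terms, we use $\kappa_i\ge\Lambda$, $\Lambda-2\Lambda_1\le0$, $|A|^2\ge H^2/n$ and $|\varepsilon_i|\le2L$ to get
\begin{align*}
\sum_iP_i+\Lambda_2|m|^2&\le2K(H-n\Lambda)-\Big(\frac{2a}{H}+\frac{3\ell}{H^2}\Big)\Big(\frac{H^2}{n}-nK\Big)+\frac{2\ell}{n}\\
&=-\frac{2(a-nK)}{n}H-\frac{\ell}{n}\Big(1-\frac{n^2K}{H^2}\Big).
\end{align*}
The last bracket is nonnegative, because $H\ge n\Lambda\ge na/H$ implies $H^2\ge n^2K$. Adding \eqref{gradient terms}, we see that the left side of \eqref{mcf barrier} is at most
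\[
\frac{2H}{na}\big(3E^2-a(a-nK)\big).
\]
This is negative, since $a(a-nK)>4E^2$. Theorem \ref{barrier theorem} now gives the first inequality in \eqref{main inequality}. For the second, note that $\Ric\ge-nKg$ forces $\rho\ge-nK-E$, while $H\Lambda(H)\ge nK+2E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{integrated}]
Letting $|V|\to\infty$ in \eqref{hamilton} gives $A\ge0$. Hence $A\le Hg$, and the induced metrics are nonincreasing in time. Let $\gamma:[t_1,t_2]\to M$ be a minimizing geodesic of $M_{t_1}$ from $x_1$ to $x_2$, with constant speed. Taking $V=\dot\gamma/2$ in \eqref{hamilton},
\[
\frac{d}{dt}\log H(\gamma(t),t)\ge-\frac1{2t}-\frac{A(\dot\gamma,\dot\gamma)}{4H}\ge-\frac1{2t}-\frac{d_{t_1}(x_1,x_2)^2}{4(t_2-t_1)^2}.
\]
Now integrate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{arrival}]
For $y=1/(2t)$ we may take $w=-2\sqrt t$ in \eqref{dictionary}. Multiples of the vectors $\partial_t+V$ are dense in each tangent space, so \eqref{hamilton} says that $\Hess\sqrt u\le0$. Concavity along a geodesic from $x\in M_t$ to $o$ then gives
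\[
\sqrt T-\sqrt t\le d\,|\nabla\sqrt u|(x)=\frac{d}{2\sqrt t\,H(x)}.\qedhere
\]
\end{proof}

\subsection{An example}

Since \eqref{hamilton} implies convexity, it must fail for any flow which loses convexity. The following variant of the classical dumbbell shows that the coefficient $nK$ in \eqref{convexity} is optimal.

\begin{example}\label{sharp}
For $n\ge2$ and $0<\theta<1$, there is a closed embedded hypersurface of $\mathbb H^{n+1}$ with $A>\theta g$, and hence $HA>n\theta^2g$, whose mean curvature flow does not remain convex.
\end{example}

\begin{proof}
We use the hyperboloid $x_0^2=1+x_1^2+|z|^2$, where $x_0>0$ and $z\in\mathbb R^n$. Then $|z|=\sinh r$, where $r$ is the distance to the axis $\{z=0\}$. Choose positive constants $d$, $t_1$, $\delta$, in this order, so that
\[
\tanh d>\theta,\qquad(2e^{2d}+1)e^{-2nt_1}=\tfrac14,\qquad \eta:=2\delta^2e^{4d}<\tfrac14e^{-2t_1}.
\]
Take two closed balls, so large that their boundary spheres still have radius at least $1$ after flowing for time $t_1$. Place their centers $p_\pm$ on the axis, on opposite sides of $\{x_1=0\}$, and so far out that both balls lie in the open convex set $\{|z|<\delta x_0\}$.

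Working in the Klein model, we find a smooth compact convex body $C$ which contains both balls and lies in this set. Let $M_0$ be the boundary of the $d$-neighborhood of $C$. Its principal curvatures are at least $\tanh d$. Every point of $M_0$ is at distance $d$ from some $(\bar x_0,\bar x_1,\bar z)\in C$, so $|z|\le e^d(1+|\bar z|)$ and $\bar x_0\le e^dx_0$. Thus $|z|^2\le2e^{2d}+\eta x_0^2$ on $M_0$.

Suppose the flow stays convex on its maximal interval $[0,T)$. For $t<\min(T,t_1)$, the avoidance principle shows that $M_t$ lies inside $M_0$ and encloses the unit balls about $p_\pm$. By convexity, $M_t$ is then a radial graph about $p_+$ with uniformly bounded gradient. Standard estimates for quasilinear uniformly parabolic equations bound all its derivatives. Therefore $T>t_1$.

Each coordinate function $\xi$ of the hyperboloid satisfies $\Hess\xi=\xi g$, so
\[
(\partial_t-\Delta_{M_t})\xi^2=-2n\xi^2-2|\nabla^{M_t}\xi|^2 .
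\]
We have $|\nabla^{M_t}x_0|^2\le x_0^2$. We also have $\sum_k|\nabla^{M_t}z_k|^2\ge n-1$, because $\sum_kdz_k^2\ge g$ on the totally geodesic hyperplanes orthogonal to the axis. Hence $\Phi=|z|^2-\eta e^{2t}x_0^2$ satisfies
\[
(\partial_t-\Delta_{M_t})\Phi\le-2n\Phi-2(n-1).
\]
By the maximum principle, $\Phi\le(2e^{2d}+1)e^{-2nt_1}-\frac{n-1}{n}\le-\frac14$ on $M_{t_1}$. However, $M_{t_1}$ is connected and encloses $p_+$ and $p_-$, so it meets $\{x_1=0\}$. There $x_0^2=1+|z|^2$, and so $\Phi\ge-\eta e^{2t_1}>-\frac14$. This is a contradiction.
\end{proof}

\section{Fully nonlinear flows}\label{nonlinear section}

\subsection{Inverse-concave speeds}

We need two standard inequalities (see \cite{And07,AMZ}). If $f$ is inverse-concave with $f(I)=1$, then at a positive diagonal matrix $A$, and for every symmetric $S$,
\begin{equation}\label{inverse concave}
D^2f(S,S)+2\sum_{i,j}\frac{f_i}{\kappa_j}S_{ij}^2\ge\frac2f\Big(\sum_if_iS_{ii}\Big)^2,\qquad\qquad\sum_if_i\kappa_i^2\ge f^2 .
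\end{equation}
Indeed, let $f_*(Y)=1/f(Y^{-1})$. The first inequality says that the second derivative of $f_*$ at $A^{-1}$, in the direction $A^{-1}SA^{-1}$, is nonpositive. The second says that $Df_*|_{A^{-1}}(I)\ge f_*(I)$, which follows from concavity and homogeneity.

\begin{proof}[Proof of Theorem \ref{nonlinear}]
We apply Theorem \ref{barrier theorem} with the constant $\Lambda$ and with
\[
y=\frac{\alpha}{(1+\alpha)t}=\frac{1}{(1+\beta)t},\qquad\text{so that}\qquad-(\dot y+y^2)=\beta y^2 .
\]
Let $e$ be a contact vector at time $t_0$. Then $A\ge\Lambda g$ for $t\le t_0$, so the zeroth order coefficient in the evolution equation
\[
\partial_tF=\alpha f^{\alpha-1}\sum_if_i\Big(\Hess^{M_t}F(e_i,e_i)+\big(\kappa_i^2+\la R_\nu e_i,e_i\ra\big)F\Big)
\]
is nonnegative. Thus $\min F$ is nondecreasing up to time $t_0$, and $f>11\Lambda$ at the contact point.

Since $\beta\le1$ and $y>0$, we have $\beta y|c|/F\le|s|$. The first line of \eqref{barrier inequality} is therefore at most
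\[
2fs^2+2\Lambda^2f-D^2f(S,S).
\]
Choose $\Gamma_{ij}=-S_{ij}/\kappa_j$. Then
\[
4\Gamma_{ij}(S_{ij}+r_{ij})+2(\kappa_j-\Lambda)\Gamma_{ij}^2=-\frac{2S_{ij}^2}{\kappa_j}+4\Gamma_{ij}r_{ij}-2\Lambda\Gamma_{ij}^2\le-\frac{2S_{ij}^2}{\kappa_j}+\frac{2r_{ij}^2}{\Lambda}.
\]
The curvature bounds give
\[
\sum_jr_{ij}^2\le\Lambda^4,\qquad P_i\le4\Lambda^2\kappa_i-\Lambda\kappa_i^2+3\Lambda^3 .
\]
Recall that $\sum_if_iS_{ii}=fs$. By the first inequality in \eqref{inverse concave}, the terms involving $S$ and $s$ have a nonpositive sum. So the left side of \eqref{barrier inequality} is at most
\[
2\Lambda^2f+\sum_if_i\big(4\Lambda^2\kappa_i+5\Lambda^3-\Lambda\kappa_i^2\big)\le11\Lambda^2f-\Lambda f^2<0 .
\]
Here we used $\kappa_i\ge\Lambda$ and the second inequality in \eqref{inverse concave}.
\end{proof}

Taking $f=(\det A)^{1/n}$ and $\alpha=n$ gives Chow's Harnack inequality for the Gauss curvature flow in a Riemannian manifold. In $\mathbb R^{n+1}$, every closed strictly convex hypersurface satisfies the hypotheses for small $\Lambda$. We then recover the corresponding inequalities of \cite{Chow,And94}, with a positive right side.

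\subsection{Further questions}

For manifolds which are not Einstein, our condition \eqref{convexity} is stronger than Huisken's by the term $2E/H$.

\begin{question}
What is the optimal dependence of \eqref{convexity} on $E$, for instance in $\mathbb S^2\times\mathbb R$?
\end{question}

The restriction $\alpha\ge1$ in Theorem \ref{nonlinear} was used to estimate the first line of \eqref{barrier inequality}. No such restriction is needed in Euclidean space.

\begin{question}
Is there a barrier which yields the Harnack inequality in Riemannian manifolds for $0<\alpha<1$, and in particular for the speed $(\det A)^{1/(n+2)}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{And94} B. Andrews, \emph{Harnack inequalities for evolving hypersurfaces}, Math. Z. \textbf{217} (1994), 179--197.

\bibitem{And07} B. Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007), 17--33.

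\bibitem{AMZ} B. Andrews, J. McCoy and Y. Zheng, \emph{Contracting convex hypersurfaces by curvature}, Calc. Var. Partial Differential Equations \textbf{47} (2013), 611--665.

\bibitem{BL} T. Bourni and M. Langford, \emph{Differential Harnack inequalities via concavity of the arrival time}, Comm. Anal. Geom. \textbf{31} (2023).

\bibitem{BI} P. Bryan and M. N. Ivaki, \emph{Harnack estimate for mean curvature flow on the sphere}, Asian J. Math. \textbf{24} (2020), 165--176.

\bibitem{BIS18} P. Bryan, M. N. Ivaki and J. Scheuer, \emph{Harnack inequalities for evolving hypersurfaces on the sphere}, Comm. Anal. Geom. \textbf{26} (2018), 1047--1077.

\bibitem{BIS20} P. Bryan, M. N. Ivaki and J. Scheuer, \emph{Harnack inequalities for curvature flows in Riemannian and Lorentzian manifolds}, J. Reine Angew. Math. \textbf{764} (2020), 71--109.

\bibitem{Chow} B. Chow, \emph{On Harnack's inequality and entropy for the Gaussian curvature flow}, Comm. Pure Appl. Math. \textbf{44} (1991), 469--483.

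\bibitem{CC} B. Chow and S.-C. Chu, \emph{Space-time formulation of Harnack inequalities for curvature flows of hypersurfaces}, J. Geom. Anal. \textbf{11} (2001), 219--231.

\bibitem{Ham} R. S. Hamilton, \emph{Harnack estimate for the mean curvature flow}, J. Differential Geom. \textbf{41} (1995), 215--226.

\bibitem{Hui} G. Huisken, \emph{Contracting convex hypersurfaces in Riemannian manifolds by their mean curvature}, Invent. Math. \textbf{84} (1986), 463--480.

\bibitem{HS} G. Huisken and C. Sinestrari, \emph{Convexity estimates for mean curvature flow and singularities of mean convex surfaces}, Acta Math. \textbf{183} (1999), 45--70.

\bibitem{KNTW} G. Khan, X. H. Nguyen, M. Tuerkoen and G. Wei, \emph{Log-concavity and fundamental gaps on surfaces of positive curvature}, arXiv preprint, 2022.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

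\bibitem{WX} G. Wei and L. Xiao, \emph{Super log-concavity of the first eigenfunctions for horo-convex domains in hyperbolic space}, arXiv:2510.13072.

\end{thebibliography}

\end{document}
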